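\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\e{{\rm e}}
\begin{document}

\title{Positive short time evolved wave functions of sixth and arbitrary order from the potential and its gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trial state evolved for a short imaginary time can describe a many-body ground state well, but Monte Carlo sampling requires the evolution to have positive weights. Forward factorizations built from the potential and its gradient stop at fourth order. The known ways past this barrier use higher derivatives or commutators, complex weights, or subtractions. In this work, we show that none of these is needed. By coupling the gradients at different shadow positions, we obtain a sixth order wave function in closed form. It needs one more Gaussian vector than the fourth order wave function of Ciftja and Chin, its potential weights are all positive, and its gradient term is nonnegative. We then construct positive, size consistent wave functions of every order $p$ from $O(p^7)$ evaluations of the potential and its gradient, whatever the number of particles. For smooth interactions of bounded strength per particle, we prove that the error per particle is $O(\tau^{p+1})$ uniformly in the system size. Multi-product propagators of any nominal order are only of second order in this sense. All results are analytic.
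\end{abstract}

\maketitle

Let $N$ particles of mass $m$, with coordinates $R=\{{\bf r}_1\ldots{\bf r}_N\}$, be governed by
\begin{equation}
H=T+V,\qquad T=-\lambda\nabla^2,\qquad \lambda=\hbar^2/(2m),
\end{equation}
where $\nabla$ acts on all $3N$ coordinates. The evolved trial state
\begin{equation}
\Psi(R,\tau)=\langle R|\e^{-\tau H}|\Phi\rangle
\end{equation}
tends, up to normalization, to the ground state as $\tau$ grows. Ciftja and Chin~\cite{ciftja} proposed to approximate it by a single, accurate step.

All wave functions constructed here have the form
\begin{equation}
\Psi_p(R,\tau)=\big\langle \e^{-A}\,\Phi(S)\big\rangle,\qquad S=R+Y_0 .
\label{form}
\end{equation}
The average is over finitely many independent Gaussian $3N$-vectors $Y_0,Y_1,\ldots$ with variance $\sigma^2=2\lambda\tau$ per component. The action $A$ is real, so every weight is positive. Averaging at fixed $S$ gives the kernel $G_p(R,S)=G_0(R,S)\langle\e^{-A}\rangle$, where $G_0$ is the free kernel.

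We call a function smooth if it and all its derivatives are bounded. A periodic box is covered by periodic extension. The wave function has {\it order} $p$ if $\Psi_p-\Psi=O(\tau^{p+1})$, uniformly in $R$, for all smooth $V$ and $\Phi$. It is {\it size consistent} if $A$ is a sum of separate actions whenever the particles fall into non-interacting groups. One {\it evaluation} means computing $V$ and $F=\nabla V$ at one configuration, which costs $O(N^2)$ for pair potentials.

Products of $\e^{-a_i\tau T}$ and $\e^{-b_i\tau V}$ with positive coefficients cannot exceed second order~\cite{sheng,suzukinogo}. Suzuki~\cite{suzfour} and Chin~\cite{chin} reached fourth order by adding $[V,[T,V]]=2\lambda F^2$. Their scheme gives the {\bf quartic} wave function of Ref.~\cite{ciftja}, for which
\begin{equation}
A=\frac{\tau}{6}\big[V(R)+4V(X)+V(S)\big]+\frac{\lambda\tau^3}{36}F(X)^2
\label{quartic}
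\end{equation}
and $X=(R+S+Y_1)/2$. For liquid $^4$He it matched the best variational energies of the time. Its authors closed by noting that they could not go to sixth order, for lack of a forward factorization. Chin~\cite{chin05} and Auzinger, Hofst\"atter and Koch~\cite{ahk} later showed that no such factorization can be made from these operators.

Several ways around this barrier have been explored. Tuning a fourth order scheme can give sixth order convergence of a chosen observable~\cite{sakkos,rota}, but not of the wave function. Complex coefficients give high order~\cite{bader}, but the weights are no longer probabilities. Further commutators restore forward steps at sixth order and beyond~\cite{blm,bronasco}, but leave open how to evaluate their exponentials. Effective actions are positive at every order $p$, but contain derivatives of $V$ up to order $2p-2$~\cite{bogo}. The multi-product propagators of Zillich, Mayrhofer and Chin~\cite{zillich} need only $V$, but they subtract one propagator from another, so they are neither positive nor size consistent. Finally, Predescu~\cite{pred04,pred05} replaced the Brownian path by a few correlated Gaussian points chosen to match its moments. Using $V$ alone, he published positive schemes of orders three and four, and reported an unpublished one of order five.

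We combine Predescu's Gaussian points with a gradient term, and let that term {\it couple different points}. The result is not a product of exponentials, so the barrier does not apply. Take the two end points $R,S$ and the four shadow positions
\begin{equation}
X_{\alpha\beta}=\frac{R+S}{2}+\frac{\alpha}{2\sqrt5}Y_0+\frac{\sqrt3}{5}Y_1+\frac{\beta\sqrt2}{5}Y_2 ,
\label{points}
\end{equation}
with $\alpha,\beta=\pm1$. Give these six points $X_i$ the weights
\begin{equation}
w_R=w_S=\frac1{12},\qquad
w_{\alpha\beta}=\frac5{24}(1+\alpha\beta\theta),
\end{equation}
where $\theta=\sqrt{59/80}$. With $F_{\alpha\beta}=F(X_{\alpha\beta})$, form
\begin{align}
F_0&=\tfrac14\textstyle\sum F_{\alpha\beta}-\tfrac12[F(R)+F(S)],\nonumber\\
F_1&=\tfrac14\textstyle\sum\alpha F_{\alpha\beta},\qquad
F_2=\tfrac14\sum\beta F_{\alpha\beta},\nonumber\\
F_3&=\tfrac14\textstyle\sum\alpha\beta F_{\alpha\beta}.
\end{align}
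The {\bf sextic} wave function is Eq.~(\ref{form}) with
\begin{align}
A&=\tau\sum_i w_iV(X_i)+\frac{\lambda\tau^3}{4}\,Q,\label{sextic}\\
Q&=\frac{F_0^2}{540}+\frac{19F_1^2}{360}+\frac{151\,F_1\!\cdot\! F_2}{1800\,\theta}
+\frac{29F_2^2}{360}+\frac{F_3^2}{108}.\nonumber
\end{align}

\medskip
{\bf Theorem 1.} {\it The sextic wave function has order six and is size consistent. Its kernel is symmetric. All $w_i$ are positive and $Q\ge0$, so that $0<G_6\le\e^{-\tau\inf V}G_0$.}

\medskip
{\it Proof.} Size consistency is evident from Eq.~(\ref{sextic}). The weights are positive and sum to one. We have $Q\ge0$ because
\[
\Big(\frac{151}{1800\,\theta}\Big)^2<0.01<4\cdot\frac{19}{360}\cdot\frac{29}{360}.
\]
Exchanging $R$ with $S$ and reversing $Y_2$ sends $(\alpha,\beta)$ to $(-\alpha,-\beta)$ and leaves $A$ unchanged. The kernel is therefore symmetric.

For the order, write $Q=\sum_{ij}q_{ij}F(X_i)\cdot F(X_j)$ with $q$ symmetric, and introduce the unit vectors
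\[
n_R=-n_S=(-1,0,0),\quad
n_{\alpha\beta}=\tfrac15(\alpha\sqrt5,\sqrt{12},\beta\sqrt8).
\]
Then $X_i-R=\frac12[Y_0+n_i\cdot(Y_0,Y_1,Y_2)]$. Let $z_i$ be the first component of $n_i$, let $c_{ij}=n_i\cdot n_j$, and put $\mu=\lambda\tau/2$. The covariance of $X_i-R$ and $X_j-R$, per component, is
\begin{equation}
\mu\,(1+z_i+z_j+c_{ij}),
\end{equation}
with $c_{ii}=1$ and $c_{iS}=z_i$. By the Feynman--Kac formula, the exact $\Psi$ is an average of the same form over a Brownian path, with $z$ labelling the time $\tau(1+z)/2$. It corresponds to
\begin{equation}
\sum_iw_i\to\int_{-1}^1\frac{dz}{2},\qquad c=1-|z-z'|,\qquad q=0 .
\label{exact}
\end{equation}

Expanding $\e^{-A}$ and applying Wick's theorem gives the Taylor series in $\tau$,
\begin{align}
\Psi_6\simeq{}&\sum_{v\ge0}\frac{(-\tau)^v}{v!}\sum_{i_1\ldots i_v}\sum_{M}
\prod_{(ab)\in M}\!\!\big(-\mu q_{i_ai_b}\nabla_a\!\cdot\!\nabla_b\big)\nonumber\\
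&\times\prod_{a\notin M}w_{i_a}\,
\exp\Big(\mu\sum_{a<b}c_{i_ai_b}\nabla_a\!\cdot\!\nabla_b\Big)\nonumber\\
&\times D\;V(x_1)\cdots V(x_v)\Phi(x_0)\Big|_{x_a=R}.
\label{wick}
\end{align}
Here $M$ runs over sets of disjoint pairs in $\{1,\ldots,v\}$, and $a\notin M$ means that $a$ is unpaired. The remaining contractions are collected in
\begin{align}
\frac{\ln D}{\mu}={}&\sum_{a<b}(1+z_{i_a}+z_{i_b})\nabla_a\!\cdot\!\nabla_b+2\nabla_0^2\nonumber\\
&+\sum_a(1+z_{i_a})(\nabla_a^2+2\nabla_a\!\cdot\!\nabla_0).
\end{align}
As a function of the $z$'s, $D$ is the same for the exact and the sextic wave function, and its $\mu^l$ term has degree at most $l$.

The coefficient of $\tau^r$ in Eq.~(\ref{wick}) is thus a fixed linear combination of the following {\it moments}. Take a graph with $v$ vertices and $e$ lines, where multiple lines are allowed but loops are not. Take also a monomial of degree $l$ in the $z$'s of its vertices, with $v+e+l\le r$. Mark some lines, no two of which share a vertex. Assign $-q$ to each marked line, $c$ to each other line, and $w$ to each vertex that touches no marked line. Multiply by the monomial, and sum over all markings and all points. For example, two vertices joined by $e$ lines give $w_iw_jc_{ij}^e-e\,q_{ij}c_{ij}^{e-1}$.

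It suffices to show that the moments with $v+e+l\le6$ equal those of Eq.~(\ref{exact}). Moments factor over connected components, so we may take the graph to be connected. Three observations dispose of most cases.

(i) For odd $l$ both moments vanish, by the symmetry $R\leftrightarrow S$, which reverses $z$.

(ii) For $v=1$ they agree. The values $z=\pm1$ and $\pm1/\sqrt5$ carry total weights $1/12$ and $5/12$ each. This is the Lobatto rule, which is exact through degree five.

(iii) One checks directly that
\begin{equation}
\sum_jq_{ij}=0,\qquad \sum_jw_jc_{ij}=\tfrac12(1-z_i^2),
\label{leaf}
\end{equation}
and the same identities hold for Eq.~(\ref{exact}). A vertex with only one line and no factor of $z$ can therefore be removed, at the price of a factor $\frac12(1-z^2)$ on its neighbor. This lowers $v$ and does not raise $v+e+l$.

A connected graph with $v\ge4$ has $v+e\ge7$. For $v=3$, only the triangle with $l=0$ survives (i) and (iii). For $v=2$, the survivors are
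\begin{equation}
czz',\quad c^2,\quad c^2z^2,\quad c^2zz',\quad c^3,\quad c^4 .
\label{six}
\end{equation}
The moment belonging to $c^ef$ is $W[c^ef]-e\,q[c^{e-1}f]$, where $W[K]=\sum w_iw_jK_{ij}$ and $q[K]=\sum q_{ij}K_{ij}$. We may replace $z^2$ by $(z^2+z'^2)/2$.

On pairs of shadow positions, $c=(12+5\alpha\alpha'+8\beta\beta')/25$. Each kernel that we need therefore has the form
\[
K=K_0+K_1\alpha\alpha'+K_2\beta\beta'+K_3\alpha\alpha'\beta\beta'
\]
on such pairs. Let $K_e$ be its mean over pairs of end points, and $K_m$ its mean over mixed pairs. Then
\begin{align}
W[K]&=\frac{K_e+10K_m+25(K_0+\theta^2K_3)}{36},\label{WQ}\\
q[K]&=\frac{K_0+K_e-2K_m}{540}+\frac{19K_1+29K_2}{360}+\frac{K_3}{108}.\nonumber
\end{align}
Table~\ref{tab1} lists the coefficients, and Table~\ref{tab2} the resulting moments.

The triangle equals ${\rm tr}\,B^3-3\,{\rm tr}\,BP$, where $B=\sum w_in_in_i^T$ and $P=\sum q_{ij}n_in_j^T$. These symmetric matrices have the diagonals
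\[
B:\ \Big(\frac13,\frac25,\frac4{15}\Big),\qquad
P:\ \Big(\frac{19}{1800},\frac1{1125},\frac{29}{1125}\Big).
\]
Their only off-diagonal entries are $B_{13}=\theta\sqrt{10}/15$ and $P_{13}=151\sqrt{10}/(45000\,\theta)$. This gives the last row of Table~\ref{tab2}.

The exact values are elementary integrals. Under Eq.~(\ref{exact}), $c$ has density $(1+c)/2$ on $[-1,1]$, and the mean of $c^2$ over $z'$ is $1/3$ for every $z$. With $d=|z-z'|$, the means of $dzz'$ and $d^2zz'$ are $-2/15$ and $-2/9$. The means of $d_{12}$, $d_{12}d_{13}$ and $d_{12}d_{13}d_{23}$ are $2/3$, $7/15$ and $4/15$. These give the last column of Table~\ref{tab2}, so all seven moments agree. $\square$

\medskip
The bound on $G_6$ uses only that $V$ is bounded below. A repulsive core can therefore only suppress the weight, as in Eq.~(\ref{quartic}). A variational calculation with the sextic wave function samples $21N$ variables, against $15N$ for the quartic. If the step is iterated, the end points are shared and each step takes five evaluations.

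Matching moments one at a time becomes impractical at higher orders, because the number of graphs grows very rapidly. It can be avoided. We extrapolate the {\it logarithm} of the second order kernel, and then write the negative and fractional powers that result as positive averages.

\medskip
{\bf Theorem 2.} {\it For every $p\ge1$ there is a size consistent wave function of the form {\rm (\ref{form})} that has order $p$ and a positive symmetric kernel. Its action uses $O(p^7)$ evaluations and $O(p^4)$ Gaussian vectors. These numbers, and all numerical coefficients, depend only on $p$.}

\medskip
{\it Proof.} Error constants in this proof may depend on $p$, $N$ and $V$, but not on $R$ or $S$. Fix $R$ and $S$, and let $Z$ be the exact kernel divided by $G_0$. For $k\ge1$, define the trapezoidal action
\begin{align}
A_k(y)&=\frac{\tau}{k}\sum_{j=0}^{k}{}'\,V\Big(R+\frac jkY_0+\sum_lL_{jl}y_l\Big),\nonumber\\
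Z_k(s)&=\big\langle\e^{-sA_k(y)}\big\rangle_y .
\end{align}
The prime halves the two end terms, and $y=(y_1,\ldots,y_{k-1})$ consists of Gaussian vectors of variance $\sigma^2$. The matrix $L$ vanishes for $j=0,k$ and satisfies $(LL^T)_{jj'}=\min(j,j')/k-jj'/k^2$, so that the points lie on a Brownian bridge.

First, we extrapolate. Put $\epsilon=\sqrt\tau$ and $Y_0=\epsilon\Delta$, and expand $Z_k(1)$ in $\epsilon$. A term with $v$ potentials, $a$ factors of $Y_0$ and $b$ contractions carries $\epsilon^n$, with $n=2v+a+2b$. Its coefficient is a $v$-fold trapezoidal sum. The summand is a polynomial of degree at most $a+2b$ in the times $j/k$, once their order is fixed.

Split the sum according to the order of the indices and their coincidences with each other or with $0$ and $k$. Each part is $k^{-v}$ times a sum over $0<j_1<\cdots<j_u<k$, with $u\le v$. By repeated use of the formulas for sums of powers, it is a polynomial in $1/k$ of degree at most $v+a+2b\le n$. The constant term of the total is its limit as $k\to\infty$, which is the corresponding integral in $Z$.

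Degrees add under multiplication. The $\epsilon^n$ coefficient of $\ln Z_k(1)$ is therefore also a polynomial in $1/k$ of degree at most $n$, and its constant term is the $\epsilon^n$ coefficient of $\ln Z$. Lagrange interpolation to $1/k=0$ gives
\begin{equation}
\ln Z=\sum_{k=1}^{2p+2}\gamma_k\ln Z_k(1)+O\big(\tau^{p+1}(1+|\Delta|)^{2p+2}\big),
\label{extra}
\end{equation}
where $\gamma_k=\prod_{j\ne k}k/(k-j)$ and $j$ also runs from $1$ to $2p+2$.

Second, we remove the powers $\gamma_k$. For each $k$, choose real numbers $s_{kj}$ and $s'_{kj}$ with
\begin{equation}
\sum_{j=1}^p\big[(s'_{kj})^r-(s_{kj})^r\big]=\gamma_k,\qquad r=1,\ldots,p .
\label{powers}
\end{equation}
To find them, set $s_{kj}=\Lambda j$ and $s'_{kj}=\Lambda x_j$. The equations become $\sum_jx_j^r=\sum_jj^r+\gamma_k\Lambda^{-r}$. Their Jacobian at $x_j=j$ is a nonzero multiple of a Vandermonde determinant, so they have a real solution for large $\Lambda$.

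Since $A_k=O(\tau)$, the cumulant expansion shows that $\ln Z_k(s)$ is, up to $O(\tau^{p+1})$, a polynomial in $s$ of degree at most $p$ with no constant term. Equation~(\ref{powers}) then gives
\begin{equation}
Z_k(1)^{\gamma_k}=\prod_{j=1}^p\frac{Z_k(s'_{kj})}{Z_k(s_{kj})}+O(\tau^{p+1}).
\label{ratios}
\end{equation}
As in free energy perturbation theory~\cite{zwanzig}, $Z_k(s')/Z_k(s)$ is the mean of the positive quantity $\e^{-(s'-s)A_k(y)}$ in the distribution
\begin{equation}
\rho(y)\propto\exp\big[-y^2/(2\sigma^2)-sA_k(y)\big].
\end{equation}

Third, we generate $\rho$ from Gaussian vectors. We use Hamiltonian dynamics~\cite{duane}, solved by Picard iteration and collocation as in Refs.~\cite{lsv,cclz}. There is no acceptance step, which would spoil size consistency. Write $s\sigma^2\nabla_yA_k=\tau^2g(y)$, where $g$ is smooth and independent of $\tau$. Let the initial velocity $\eta$ be Gaussian with variance $\sigma^2$. The motion $\ddot y=-y-\tau^2g(y)$ conserves energy and phase space volume, so it preserves $\rho$. It obeys
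\begin{align}
y(t)={}&y(0)\cos t+\eta\sin t\nonumber\\
&-\tau^2\int_0^t\sin(t-t')\,g(y(t'))\,dt' .
\label{flow}
\end{align}
At $t=\pi/2$ the first term vanishes. The map $y(0)\mapsto y(\pi/2)$ therefore has Lipschitz constant $O(\tau^2)$.

Let ${\cal U}$ be spanned by $t^a\cos bt$ and $t^a\sin bt$, for integers $0\le a\le p$ and $0\le b\le2p+1$. Its dimension is $J=(p+1)(4p+3)$. A function in ${\cal U}$ is determined by its values at $t_j=j\pi/(2J)$, $j=1,\ldots,J$. Indeed, the numbers $\e^{ib\pi/(2J)}$ with $|b|\le 2p+1$ are distinct, so their confluent Vandermonde matrix is nonsingular. Hence there are real weights $\omega_{jl}$ such that
\[
\int_0^{t_j}\sin(t_j-t')f(t')\,dt'=\sum_l\omega_{jl}f(t_l),\qquad f\in{\cal U}.
\]
One {\it round} starts from $\xi_j=y(0)\cos t_j+\eta\sin t_j$, applies the update
\begin{equation}
\xi_j\leftarrow y(0)\cos t_j+\eta\sin t_j-\tau^2\sum_l\omega_{jl}\,g(\xi_l)
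\label{sweep}
\end{equation}
$p$ times to all $j$ at once, and returns $\xi_J$.

To bound its error, set $y(0)=\epsilon\hat y$ and $\eta=\epsilon\hat\eta$, and expand Eq.~(\ref{flow}) in $\epsilon$. By induction, the $\epsilon^n$ coefficients of $y(t)$ and $g(y(t))$ are combinations of $t^a\e^{ibt}$ with $a\le n/4$ and $|b|\le n$. This is because products add the exponents, while the integral raises $a$ by at most one, introduces only the frequencies $\pm1$, and comes with $\epsilon^4$. Thus $g(y(t))$ differs from a function in ${\cal U}$ by at most a constant times
\begin{equation}
\tau^{p+1}(1+|\hat y|+|\hat\eta|)^{2p+2}.
\label{resid}
\end{equation}
The exact values $y(t_j)$ are therefore a fixed point of Eq.~(\ref{sweep}) up to an error of this size. The update contracts by a factor $O(\tau^2)$, so the error of $\xi_J$ is also of this size.

Now perform $p$ rounds, starting from $y=0$ and using a fresh $\eta$ in each. Every output is $\eta+O(\tau^2)$, so the mean of Eq.~(\ref{resid}) is always $O(\tau^{p+1})$. Compare with exact rounds that use the same velocities but start from a sample of $\rho$. The mean distance after $n$ rounds obeys $d_{n+1}\le O(\tau^2)d_n+O(\tau^{p+1})$, with $d_0=O(1)$. The final output thus lies within mean distance $O(\tau^{p+1})$ of an exact sample of $\rho$.

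Do this independently for each pair $(k,j)$, with $s=s_{kj}$, and call the output $\bar y_{kj}$. The action is
\begin{equation}
A=\sum_{k=1}^{2p+2}\sum_{j=1}^p(s'_{kj}-s_{kj})\,A_k(\bar y_{kj}).
\label{any}
\end{equation}
At fixed $S$, the mean of $\e^{-A}$ factors over $(k,j)$. Since $\e^{-(s'-s)A_k}$ is bounded and Lipschitz, each factor equals the corresponding ratio in Eq.~(\ref{ratios}) up to $O(\tau^{p+1})$. By Eq.~(\ref{extra}), $\langle\e^{-A}\rangle=Z+O(\tau^{p+1}(1+|\Delta|)^{2p+2})$. Averaging over $Y_0$ proves that the order is $p$.

There are $O(p^2)$ pairs $(k,j)$. Each takes $p$ rounds of $p$ updates at $J=O(p^2)$ nodes, and each value of $g$ takes $O(p)$ evaluations. This makes $O(p^7)$ evaluations and $O(p^4)$ Gaussian vectors.

The construction uses only scalar linear combinations and values of $V$ and $F$. It therefore treats non-interacting groups separately. Exchanging $R$ and $S$ changes $A_k$ only by an orthogonal transformation of $y$. The rounds commute with such transformations, so the kernel is symmetric. $\square$

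\medskip
For a many-body system, it is also important that the admissible $\tau$ does not shrink as $N$ grows. To state this, define $\|f\|_0=\sup|f|/N$ and, for $k\ge1$,
\begin{equation}
\|f\|_k=\sup_x\max_{\nu_1}\sum_{\nu_2\ldots\nu_k}
|\partial_{\nu_1}\cdots\partial_{\nu_k}f(x)| ,
\end{equation}
where the $\nu$'s label Cartesian coordinates. These norms measure interaction strength per particle. They are bounded independently of $N$ for smooth external fields, for smooth pair terms with a bounded number of partners per particle, and for smooth mean field interactions. Dimension-free estimates of this type go back to Sj\"ostrand~\cite{sjostrand}.

\medskip
{\bf Theorem 3.} {\it Let $\Phi>0$, and suppose that for each $k\ge0$ the norms $\|V\|_k$ and $\|\ln\Phi\|_k$ are bounded independently of $N$. Let $\Psi_p$ be the wave function of Theorem 2, or that of Theorem 1 with $p=6$. Then there are constants $\tau_0>0$ and $C_k$, independent of $N$, such that}
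\begin{equation}
\|\ln\Psi_p-\ln\Psi\|_k\le C_k\,\tau^{p+1},\qquad 0<\tau\le\tau_0 .
\label{uniform}
\end{equation}
{\it If instead $n$ steps of length $\tau/n$ are taken, the error in $\|\cdot\|_0$ is at most $C\tau^{p+1}/n^p$, with $C$ independent of $N$ and $n$.}

\medskip
{\it Proof.} Define the norm of a tensor by fixing one index, summing absolute values over the others, and maximizing over the position and value of the fixed index. Two rules follow at once. Contracting one index of one tensor with one index of another gives a norm no larger than the product of their norms. Taking a trace does not increase the norm. If no index is left, either bound is multiplied by the dimension, which here is a fixed multiple of $N$.

Let $x=(R,Y_0,Y_1,\ldots)$. Replace the explicit factors of $\tau$ in the action by a parameter $h\in[0,1]$, and put ${\cal A}(h,x)=A-\ln\Phi(R+Y_0)$. Every point at which $V$ or $F$ is evaluated is a fixed linear combination of $R$, the $Y$'s, and $h^2F$ at earlier points. By the chain rule, the derivatives of these points and of ${\cal A}$ are finite sums of successive single contractions. Hence every $\|\partial_h^b{\cal A}\|_k$ is bounded independently of $N$. Now set
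\begin{equation}
f(t,h,x)=-\ln\big(\e^{t\lambda\nabla_Y^2}\,\e^{-{\cal A}(h,x)}\big).
\end{equation}
Then $-\ln\Psi_p$ is the value of $f$ at $t=h=\tau$ and $Y=0$, and
\begin{equation}
\partial_tf=\lambda\nabla_Y^2f-\lambda(\nabla_Yf)^2 .
\label{hj}
\end{equation}
The function $-\ln\Psi$ obeys the same equation in the variable $R$, with $V$ added on the right and no $h$. For fixed $N$, both functions are smooth.

Let $m_{b,k}(t)=\sup_h\|\partial_h^bf\|_k$. The bound on $m_{0,0}$ is immediate. For $b+k\ge1$, apply $\partial_h^b\partial_{\nu_1}\cdots\partial_{\nu_k}$ to Eq.~(\ref{hj}), and sum over $\nu_2,\ldots,\nu_k$ with arbitrary fixed signs. The resulting function $\phi$ satisfies
\[
\big(\partial_t-\lambda\nabla_Y^2+2\lambda\nabla_Yf\cdot\nabla_Y\big)\phi=\text{source}.
\]
The source consists of the terms in which both factors of $\nabla_Yf$ receive at least one derivative. The maximum principle and the contraction rule give, after maximizing over the signs,
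\begin{equation}
m_{b,k}(t)\le m_{b,k}(0)+C\!\int_0^t\!\sum m_{b',k'+1}\,m_{b'',k''+1}\,dt' .
\label{gron}
\end{equation}
The sum is over nonzero pairs $(b',k')$ and $(b'',k'')$ that add up to $(b,k)$. For the exact wave function, $t\|V\|_k$ is added on the right.

For $b+k=1$ the sum is empty. For $(b,k)=(0,2)$ it is $m_{0,2}^2$, so $m_{0,2}$ stays bounded up to a time $\tau_0$ independent of $N$. The inequality for $m_{1,1}$ is then linear, and $m_{2,0}$ is controlled by $m_{1,1}^2$. For $b+k\ge3$, the inequalities are linear in the quantities of that total order, with coefficients and remaining terms of lower order. Gronwall's inequality and induction bound every $m_{b,k}$ on $[0,\tau_0]$, uniformly in $N$. Equation~(\ref{hj}) and the two rules then bound all derivatives in $t$ as well.

Every $\tau$ derivative of $\ln\Psi_p-\ln\Psi$ is therefore bounded in every norm, uniformly in $N$. By Theorem 1 or 2, the derivatives through order $p$ vanish at $\tau=0$. Taylor's theorem gives Eq.~(\ref{uniform}).

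For the last claim, the exact states $\Psi(\cdot,t)$ with $t\le\tau_0$ satisfy the hypothesis on $\Phi$, with common bounds. After reducing $\tau_0$ if necessary, one step applied to any of them is exact up to a factor between $\e^{-\delta}$ and $\e^{\delta}$, where $\delta=CN(\tau/n)^{p+1}$. A positive kernel preserves pointwise inequalities, so after $n$ steps the factor lies between $\e^{-n\delta}$ and $\e^{n\delta}$. $\square$

\medskip
Theorem 3 also controls the variational energy $E$ of $\Psi_p$. In a periodic box with ground state $\Phi_0>0$ and energy $E_0$, integration by parts shows that $E-E_0$ is the mean of $\lambda|\nabla\ln(\Psi_p/\Phi_0)|^2$ in the distribution $\Psi_p^2$. Hence
\begin{equation}
\frac{E-E_0}{N}\le3\lambda\Big(\|\ln(\Psi/\Phi_0)\|_1+C_1\tau^{p+1}\Big)^2 .
\end{equation}
The first term in the bracket measures the incomplete projection of the exact evolution. The second is the entire cost of the approximation.

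No bound like Eq.~(\ref{uniform}) holds for the multi-product propagators of Ref.~\cite{zillich}. Take $\Phi=1$, $R=0$ and $V=\sum_i\cos x_i$, where $x_i$ is the first coordinate of particle $i$. This satisfies the hypothesis of Theorem 3. The exact wave function is $\psi^N$, and $k$ second order steps give $\psi_k^N$. The error of the trapezoidal rule for $\int_0^\tau\e^{-\lambda t}dt$ gives
\begin{equation}
\ln\psi_k=\ln\psi-\frac{\lambda^2\tau^3}{12k^2}+O(\tau^4).
\end{equation}
The multi-product wave function is a fixed finite combination $\Psi_{\rm MP}=\sum_ka_k\psi_k^N$, in which the largest $k$, say $k_*$, has a positive coefficient. For small $\tau$, that term dominates as $N\to\infty$, so
\begin{equation}
\lim_{N\to\infty}\frac1N\ln\frac{\Psi_{\rm MP}}{\Psi}=-\frac{\lambda^2\tau^3}{12k_*^2}+O(\tau^4).
\end{equation}
This is the error of a second order scheme, whatever the order at fixed $N$. Setting negative weights to zero, as in Ref.~\cite{zillich}, does not help. The result then lies between $\Psi_{\rm MP}$ and the sum of its positive terms, and both have the same limit.

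In this work, we have shown that the potential and its gradient suffice for positive, size consistent short time evolved wave functions of every order. The fourth order barrier belongs to the product form of the propagator. The sextic action (\ref{sextic}) supplies the sixth order wave function missing from Ref.~\cite{ciftja}. Like the quartic, it is a {\bf shadow wave function}~\cite{vitiello} in which $\tau$ is the only parameter to be varied, once $\Phi$ is given. Its kernel commutes with particle permutations, so it preserves Bose or Fermi symmetry.

We have carried out no simulations, and we claim no new energy for liquid $^4$He. The order statements assume smooth potentials. For a liquid with smooth pair forces, Theorems 1 and 2 hold at every $N$, but the norms in Theorem 3 grow with $N$, because they include configurations in which many particles overlap. A variational energy also needs the gradient of the action, and hence products of the Hessian of $V$ with a vector. Finally, the general action (\ref{any}) has coefficients of both signs, and we have not controlled how its error constants grow with $p$. It shows that every order is attainable with polynomially many evaluations, while the sextic action is the one intended for use.

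\begin{table}[t]
\caption{Coefficients to be used in Eq.~(\ref{WQ}). The first four entries of each row are to be divided by the number in the column headed ``div.''}
\label{tab1}
\begin{center}
\begin{tabular}{|c|rrrr|r|c|c|}
\hline
$K$ & $K_0$ & $K_1$ & $K_2$ & $K_3$ & div. & $K_e$ & $K_m$\\ \hline
$zz'$ & 0 & 1 & 0 & 0 & $5$ & 0 & 0\\
$c$ & 12 & 5 & 8 & 0 & $5^2$ & 0 & 0\\
$cz^2$ & 12 & 5 & 8 & 0 & $5^3$ & 0 & 0\\
$czz'$ & 5 & 12 & 0 & 8 & $5^3$ & 1 & $1/5$\\
$c^2$ & 233 & 120 & 192 & 80 & $5^4$ & 1 & $1/5$\\
$c^2z^2$ & 233 & 120 & 192 & 80 & $5^5$ & 1 & $3/25$\\
$c^2zz'$ & 120 & 233 & 80 & 192 & $5^5$ & 0 & 0\\
$c^3$ & 4932 & 3245 & 4568 & 2880 & $5^6$ & 0 & 0\\
$c^4$ & 111953 & 86640 & 108672 & 83360 & $5^8$ & 1 & $1/25$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[t]
\caption{The seven remaining order conditions of Theorem 1. In each row, $W-e\,q$ equals the exact value. For the triangle, $W={\rm tr}\,B^3$ and $q={\rm tr}\,BP$.}
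\label{tab2}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Moment & $W$ & $e$ & $q$ & Exact\\ \hline
$czz'$ & $259/1800$ & 1 & $19/1800$ & $2/15$\\
$c^2$ & $367/900$ & 2 & $67/1800$ & $1/3$\\
$c^2z^2$ & $63/500$ & 2 & $67/9000$ & $1/9$\\
$c^2zz'$ & $109/1875$ & 2 & $77/11250$ & $2/45$\\
$c^3$ & $196/625$ & 3 & $71/1875$ & $1/5$\\
$c^4$ & $32551/93750$ & 4 & $13801/375000$ & $1/5$\\
Triangle & $179/1000$ & 3 & $137/9000$ & $2/15$\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
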